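\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Di}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ra}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\sr}{{\rm sr}}
\newcommand{\dsr}{{\rm dsr}}
\newcommand{\tsr}{{\rm tsr}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}
\newtheorem*{Notation}{Notation}
\newtheorem*{Problem}{Problem}

\begin{document}

\title[Topological Stable Rank and Covering Dimension]{Topological Stable Rank and Covering Dimension for Uniform Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

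\begin{abstract}
Corach and Su\'arez asked in 1988 whether the topological stable rank of a commutative Banach algebra is bounded, from below or from above, by that of the algebra of continuous functions on its maximal ideal space. We show that both bounds fail for uniform algebras. A uniform algebra with dense invertible group can have a maximal ideal space of any dimension, and a uniform algebra with a one-dimensional maximal ideal space can have any topological stable rank. From this we obtain all triples of Bass stable rank, topological stable rank and dimension that occur for uniform algebras.
\end{abstract}

\maketitle

\section{Formulation of Main Results}

\noindent {\bf 1.1.} Let $A$ be a commutative complex unital Banach algebra with maximal ideal space $\M(A)$ and group of invertible elements $A^{-1}$. This paper concerns the relation between approximation by invertible elements in $A$ and the covering dimension of $\M(A)$. We begin with the definitions.

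A tuple $a\in A^n$ is {\em unimodular} if its entries generate $A$ as an ideal, or equivalently if its Gelfand transform $\hat a:\M(A)\to\Co^n$ has no zeros. Such tuples form an open set $U_n(A)\subset A^n$. Three ranks are defined in terms of these sets; each is set equal to $\infty$ if no $n$ has the stated property.
\begin{itemize}
\item The {\em Bass stable rank} $\sr(A)$ is the least $n$ such that for every $a\in U_{n+1}(A)$ some tuple $(a_1+c_1a_{n+1},\dots,a_n+c_na_{n+1})$, $c_i\in A$, is unimodular.
\item The {\em dense stable rank} $\dsr(A)$ of \cite{CS1} is the least $n$ such that every morphism $A\to B$ with dense image maps $U_n(A)$ onto a dense subset of $U_n(B)$.
\item The {\em topological stable rank} $\tsr(A)$ of \cite{Ri} is the least $n$ such that $U_n(A)$ is dense in $A^n$. Thus $\tsr(A)=1$ means that $A^{-1}$ is dense in $A$.
\end{itemize}
The following relations are due to Vaserstein, Rieffel, and Corach and Larotonda.

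\begin{ThA}[{\cite[Thm.\,7]{V}, \cite{Ri}, \cite[Thm.\,8]{CL}}]
For every compact Hausdorff space $X$,
\[
\sr(C(X))=\tsr(C(X))=\left\lfloor \tfrac12\dim X\right\rfloor+1 .
\]
For every $A$ one has $\sr(A)\le\tsr(A)$ and $\sr(A)\le\sr\bigl(C(\M(A))\bigr)$.
\end{ThA}

Corach and Su\'arez \cite[\S 3]{CS2} asked for a counterpart of the last inequality for the topological stable rank. Nica records their question as open in \cite[Problem 6.3]{N}, and we know of no published answer to either half of it.

\begin{Problem}
Is $\tsr(A)\ge\tsr\bigl(C(\M(A))\bigr)$ for all $A$? Is $\tsr(A)\le\tsr\bigl(C(\M(A))\bigr)$ for all $A$?
\end{Problem}

The two ranks agree for the polydisk algebras and, by results of Su\'arez \cite{S1}, \cite{S2}, for $H^\infty$. In its lowest case the first question asks whether density of $A^{-1}$ forces $\dim\M(A)\le 1$. Uniform algebras with dense invertible group were studied by Dawson and Feinstein \cite{DaF}, Dales and Feinstein \cite{DF} and Izzo \cite{I}. It is known from \cite{DF} that their Shilov boundary can be proper. We show that their dimension is not restricted at all.

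\begin{Notation}
For a compact set $X\subset\Co^N$, we write $R(X)$ for the closure in $C(X)$ of the quotients $p/q$ of polynomials with $q$ zero-free on $X$. The space $\M(R(X))$ is identified with the rationally convex hull of $X$, and passing to the hull does not change the algebra \cite[Ch.\,III]{G}. The symbol $\Di$ stands for the open unit disk, $|\cdot|$ for the Euclidean norm, and $\Sp^{N-1}$ for the unit sphere of $\Real^N\subset\Co^N$.
\end{Notation}

\begin{Th}\label{te1}
For every $N\in\N$ there is a rationally convex compact set $X\subset\Co^N$ such that
\[
\tsr(R(X))=1\quad\text{and}\quad \dim X=N .
\]
There is also a separable uniform algebra $A$ with $\tsr(A)=1$ and $\dim\M(A)=\infty$.
\end{Th}

Our approach has a parallel in the paper \cite{Br} of Brudnyi. There a Runge-type approximation problem is turned into the problem of extending continuous maps from a holomorphically convex set, and the latter is solved by obstruction theory. For the target $\Co\setminus\{0\}$ the first step reads as follows (cf.\ also \cite{CS1}).

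\begin{ThB}[{\cite[Thm.\,1.4\,(1)]{Br}}]
Let $\varphi:A\to B$ be a morphism of commutative complex unital Banach algebras with dense image, and regard $\M(B)$ as a subset of $\M(A)$. An element $b\in B^{-1}$ lies in the closure of $\varphi(A^{-1})$ if and only if $\hat b$ extends to a zero-free continuous function on $\M(A)$.
\end{ThB}

Together with the Arens--Royden theorem, this shows that if $A^{-1}$ is dense, then maps into the circle extend to $\M(A)$ from all holomorphically convex subsets. The inequality $\dim\M(A)\le1$ means that they extend from all closed subsets. So holomorphically convex subsets of $X$ cannot detect the dimension in Theorem \ref{te1}.

We therefore apply an extension scheme resembling that of \cite{Br} to the sets that have to be {\em removed} from $\Co^N$, namely to zero sets of polynomials. On these sets the obstructions vanish, and we arrive at the following statement.

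\begin{Th}\label{te2}
Let $V_1,V_2,\dots$ be smooth closed complex hypersurfaces in $\Co^N$. There is an open set $\Omega\subset\Co^N$ which contains $\Sp^{N-1}$ and all $V_j$ and which retracts onto $\Sp^{N-1}$. Consequently, $\Co^N\setminus\bigcup_j V_j$ contains a compact set of dimension at least $N$.
\end{Th}

For $N=2$ the inductive step of the proof expresses the fact that algebras of holomorphic functions on curves have dense stable rank one, the property established for $H^\infty(\Di\times\N)$ in \cite[Thm.\,1.1]{Br}.

\medskip

\noindent {\bf 1.2.} We now turn to higher ranks and to the second half of the Problem. A positive answer to the first half would have given $\dim\M(A)\le 2\,\tsr(A)-1$. The correct bound involves the number of functions needed to separate points.

\begin{Th}\label{te3}
{\rm (1)} If the Gelfand transforms of some $N$ elements of $A$ separate the points of $\M(A)$, then
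\begin{equation}\label{eq1.1}
\dim\M(A)\le N+\tsr(A)-1 .
\end{equation}
{\rm (2)} For all $N\in\N$ and $1\le t\le N+1$ there is a rationally convex compact set $X\subset\Co^N$ with $\tsr(R(X))=t$ and $\dim X=N+t-1$.
\end{Th}

Part (1) is elementary. Part (2) shows that it is sharp in every case. In the opposite direction there is no bound.

\begin{Th}\label{te4}
For every $t\in\N\cup\{\infty\}$ there is a separable uniform algebra $A$ with
\[
\dim\M(A)=1,\qquad \sr(A)=\dsr(A)=1,\qquad \tsr(A)=t .
\]
\end{Th}

The proof has a second parallel in \cite{Br}: the supremum norm on a countable disjoint union of copies of one planar set encodes estimates that are uniform over the copies. We join such copies along a tree, so that these estimates add up to a Lipschitz condition on the ends of the tree.

Theorems \ref{te1} and \ref{te4} answer both questions of the Problem in the negative. They also show that, for uniform algebras, the classical relations are the only ones.

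\begin{Th}\label{te5}
Let $s,t\in\N\cup\{\infty\}$ and $d\in\N\cup\{0,\infty\}$. A uniform algebra $A$ with
\[
\sr(A)=s,\qquad \tsr(A)=t,\qquad \dim\M(A)=d
\]
exists if and only if $s\le t$, $s\le\lfloor d/2\rfloor+1$, and $t=1$ in the case $d=0$.
\end{Th}

For uniform algebras $A$ and $B$, let $A\otimes_\varepsilon B$ be the closure of $A\otimes B$ in $C(\M(A)\times\M(B))$.

\begin{C}\label{cor6}
There are uniform algebras $A$ and $B$ with $\tsr(A)=\tsr(B)=1$ and $\tsr(A\otimes_\varepsilon B)=\infty$.
\end{C}

\begin{R}
Several ingredients of our constructions are borrowed. The method of avoiding level sets of a dense sequence of polynomials goes back to Stolzenberg \cite{St}. It was used to obtain dense invertible groups in \cite{DF} and \cite{I}; what we add is control of the dimension. The closest topological precedent for Theorem \ref{te2} known to us is Dranishnikov's two-dimensional compact subset of $\Real^4$ that has no stable intersection with any affine plane \cite{Dr}. Lemma \ref{lm3} adapts an argument of \cite{DaF}. The set in Section 2.4 is a Swiss cheese of the type introduced by Wermer \cite{W}. Algebras of smooth functions were realized as quotients of uniform algebras by Davie \cite{Da}. The argument of Lemma \ref{lm7} is the covering argument familiar from the blenders of Bonatti and D\'{\i}az \cite{BD}.
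\end{R}

\section{Auxiliary Results}

\noindent {\bf 2.1.} We use the following standard facts on the covering dimension of a nonempty compact metric space $X$; see \cite{HW}, \cite{E}.
\begin{itemize}
\item[(D1)] If $X$ is a countable union of compact sets of dimension $\le d$, then $\dim X\le d$.
\item[(D2)] If for each $\varepsilon>0$ there is a continuous map of $X$ onto a compact metric space of dimension $\le d$ whose fibres have diameter $\le\varepsilon$, then $\dim X\le d$.
\item[(D3)] The set of points of $\Real^n$ with at most $d$ rational coordinates has dimension $\le d$.
\item[(D4)] $\dim (X\times[0,1])=\dim X+1$, and $\dim(X\times T)=\dim X$ if $T$ is a zero-dimensional compact metric space. A compact subset of $\Co$ with empty interior has dimension $\le1$.
\item[(D5)] $\dim X\le d$ if and only if every continuous map from a closed subset of $X$ into $\Sp^d$ extends to $X$. In this case the \v Cech cohomology groups $\check H^i(X,\Z)$ vanish for $i>d$.
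\end{itemize}

\medskip

\noindent {\bf 2.2.} If $A\to B$ is a morphism with dense image, then $\tsr(B)\le\tsr(A)$, because unimodular tuples are mapped to unimodular tuples. The ranks $\sr$ and $\tsr$ of a finite direct sum are the maxima of the ranks of the summands.

\begin{Lm}\label{lm1}
For any separable uniform algebras $A_1,A_2,\dots$ there is a separable uniform algebra $A$ with $\tsr(A)=\sup_n\tsr(A_n)$ and $\dim\M(A)=\sup_n\dim\M(A_n)$.
\end{Lm}
\begin{proof}
Let $A$ consist of the sequences $(f_n)$, $f_n\in A_n$, such that $\|f_n-c\|\to0$ for some $c\in\Co$, with the supremum norm. Then $\M(A)$ is the one-point compactification of the disjoint union of the spaces $\M(A_n)$, and (D1) gives its dimension. Each $A_n$ is a quotient of $A$, and the subalgebras $A_1\oplus\dots\oplus A_n\oplus\Co$ of eventually constant sequences have dense union. This gives $\tsr(A)$.
\end{proof}

\begin{Lm}\label{lm2}
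Under the hypothesis of Theorem \ref{te3}\,{\rm (1)}, inequality \eqref{eq1.1} holds.
\end{Lm}
\begin{proof}
Choose $a\in A^N$ with $\hat a$ injective, and metrize $\M(A)$ by $|\hat a(\xi)-\hat a(\eta)|$. Put $t:=\tsr(A)$. Since $\dim\M(A)\le 2N$, we may assume that $t\le N$.

For indices $i_1<\dots<i_t$ and $c\in(\Ra+i\Ra)^t$, the set of $f\in A^N$ with $(f_{i_1},\dots,f_{i_t})-c\in U_t(A)$ is open and dense. By the Baire theorem, for any $\varepsilon>0$ there is an $f$ that lies in all these sets and satisfies $\max|\hat f-\hat a|\le\varepsilon/2$. The fibres of $\hat f$ have diameter $\le\varepsilon$. Each value of $\hat f$ has at most $t-1$ coordinates in $\Ra+i\Ra$. As a point of $\Real^{2N}$, it therefore has at most $2(t-1)+(N-t+1)=N+t-1$ rational coordinates. It remains to apply (D3) and (D2).
\end{proof}

\begin{Lm}\label{lm3}
Suppose that $\tsr(A)=1$ and that $Q$ is a nonzero complex polynomial in $M$ variables. Then the set of $a\in A^M$ with $Q(a)\in A^{-1}$ is dense in $A^M$.
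\end{Lm}
\begin{proof}
We use induction on the degree of $Q$, the case of a constant being clear. If $Q$ is not constant, we may assume that $\partial_1Q\ne0$. By the induction hypothesis it suffices to approximate those $a$ for which $(\partial_1Q)(a)\in A^{-1}$. For such $a$, the map $A\to A$, $x\mapsto Q(x,a_2,\dots,a_M)$, has an invertible derivative at $a_1$. By the inverse function theorem, the image of each neighbourhood of $a_1$ has interior points and so meets $A^{-1}$.
\end{proof}

\noindent {\bf 2.3.} The next lemma is the extension step in the proof of Theorem \ref{te2}.

\begin{Lm}\label{lm4}
Let $W\subset\Co^N$ be a compact polynomially convex set, $B\supset W$ a closed ball, and $V\subset\Co^N$ a smooth closed complex hypersurface. Then $W':=W\cup(V\cap B)$ is polynomially convex, and every continuous map $u:W\to\Sp^{N-1}$ extends continuously to $W'$.
\end{Lm}
\begin{proof}
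Points outside $B$ do not belong to the polynomial hull of $W'$. Let $x\in B\setminus W'$. Choose an entire function $p$ vanishing on $V$ with $p(x)=1$, and a polynomial $q$ with $q(x)=1>\max_W|q|$. For large $n$ we have $(pq^n)(x)=1>\max_{W'}|pq^n|$. Hence $W'$ is polynomially convex.

If $N=1$, then $V\cap B$ is finite and the extension of $u$ is trivial. Let $N\ge2$. Since the sphere is an absolute neighbourhood retract, we may assume that $u$ is defined and continuous on an open set $O\supset W$. By \cite[Thm.\,5.1.6]{Ho} there is a smooth strictly plurisubharmonic exhaustion function on $\Co^N$ which is negative on $W$ and positive outside $O$. Restricting it to $V$ and perturbing it slightly, we get a strictly plurisubharmonic Morse exhaustion $\rho$ of $V$ with regular value $0$ such that
\[
W\cap V\subset\{\rho\le0\}\subset O .
\]
Fix a regular value $c>0$ with $V\cap B\subset\{\rho\le c\}$.

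Every critical point of $\rho$ has index at most $N-1$ (cf.\ \cite{AF}). Indeed, a real subspace of dimension greater than $N-1$ in the tangent space of $V$ contains a complex line, and the Hessian of $\rho$ has positive trace on such a line. By Morse theory \cite[\S 3]{Mi}, one passes from $\{\rho\le0\}$ to $\{\rho\le c\}$ in finitely many steps. At each step the new sublevel set retracts onto the previous one with finitely many cells of dimension $\le N-1$ attached (possibly none). Since $\pi_i(\Sp^{N-1})$ is trivial for $i\le N-2$, a map into $\Sp^{N-1}$ extends over each such cell.

Thus the restriction of $u$ to $\{\rho\le0\}$ extends to a continuous map $v:\{\rho\le c\}\to\Sp^{N-1}$. The maps $u|_W$ and $v|_{V\cap B}$ agree on $W\cap V$, so together they give the extension to $W'$.
\end{proof}

\noindent {\bf 2.4.} Choose open disks $D_1,D_2,\dots$ with pairwise disjoint closures contained in $\Di\setminus[0,\frac12]$, such that their union is dense in $\Di$ and
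\[
\sum_i\frac{\rho_i}{d_i^{\,2}}\le1,\qquad\text{where $\rho_i$ is the radius of $D_i$ and } d_i:={\rm dist}\bigl(D_i,[0,\tfrac12]\bigr).
\]
This is done inductively. One fixes a dense sequence in $\Di\setminus[0,\frac12]$ and centres a sufficiently small $D_i$ at its first term outside $\bar D_1\cup\dots\cup\bar D_{i-1}$. We set
\[
S:=\bar\Di\setminus\bigcup_iD_i .
\]
This compact set has empty interior and contains $[0,\frac12]$, $\partial\Di$ and all $\partial D_i$. In particular, $\dim S=1$. The coordinate function on $S$ is denoted by $\zeta$.

\begin{Lm}\label{lm5}
There are linear functionals $\delta_r$, $0\le r\le\frac12$, on $R(S)$ such that
\begin{equation}\label{eq2.1}
f(r)=f(0)+r\,\delta_rf\quad\text{and}\quad|\delta_rf|\le3\|f\|\quad\text{for all}\quad f\in R(S),
\end{equation}
$\delta_0f=f'(0)$ for rational $f$, and $\delta_rf$ is jointly continuous in $(r,f)$.
\end{Lm}
\begin{proof}
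Let $f$ be rational with poles off $S$. Put $\delta_rf:=(f(r)-f(0))/r$ for $r>0$ and $\delta_0f:=f'(0)$; this is continuous in $r$. For large $n$ the Cauchy formula gives
\[
\delta_rf=\frac1{2\pi i}\int_{\partial(\Di\setminus(\bar D_1\cup\dots\cup\bar D_n))}\frac{f(\zeta)\,d\zeta}{\zeta(\zeta-r)} .
\]
The unit circle contributes at most $2\|f\|$, and $\partial D_i$ contributes at most $\rho_id_i^{-2}\|f\|$. Hence $|\delta_rf|\le3\|f\|$. All the assertions now pass to $R(S)$ by uniform approximation.
\end{proof}

We also need the operators
\begin{equation}\label{eq2.2}
\Pi_rf:=f-f(0)-(\delta_rf)\,\zeta,\qquad 0\le r\le\tfrac12 .
\end{equation}
Each $\Pi_r$ is a projection of $R(S)$ of norm $\le5$. Its range consists of functions vanishing at $0$ and $r$, and it contains $\zeta(\zeta-r)$. The function $\Pi_rf$ depends continuously on $r$. We apply $\delta_r$ and $\Pi_r$ to tuples coordinatewise. The same bounds then hold for the norm $\|f\|:=\max_S|f|$, as one sees by taking inner products with unit vectors.

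\section{Proofs of Theorems \ref{te1} and \ref{te2}}

\begin{proof}[{\bf 3.1.} Proof of Theorem \ref{te2}]
We may assume that each hypersurface occurs infinitely often in the sequence $(V_j)$. We construct compact polynomially convex sets $W_j$ and continuous maps $u_j:W_j\to\Sp^{N-1}$, starting with $W_0:=\Sp^{N-1}$ and $u_0:={\rm id}$. (Compact subsets of $\Real^N$ are polynomially convex by the Weierstrass theorem.)

Suppose that $W_{j-1}$ and $u_{j-1}$ have been defined. Let $B_j\supset W_{j-1}$ be a closed ball centred at $0$ of radius at least $j$. By Lemma \ref{lm4}, the set $W_j':=W_{j-1}\cup(V_j\cap B_j)$ is polynomially convex and $u_{j-1}$ extends to it. The extension can be continued to a neighbourhood of $W_j'$. A compact polynomially convex set has a basis of compact polynomially convex neighbourhoods. Hence there are a compact polynomially convex set $W_j$ and a continuous map $u_j:W_j\to\Sp^{N-1}$ such that
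\[
W_{j-1}\cup(V_j\cap B_j)\subset{\rm int}\,W_j\quad\text{and}\quad u_j|_{W_{j-1}}=u_{j-1}.
\]

The set $\Omega:=\bigcup_jW_j=\bigcup_j{\rm int}\,W_j$ is open. It contains every $V_j$, because each hypersurface is repeated infinitely often. The maps $u_j$ define a continuous retraction $\Omega\to\Sp^{N-1}$. This proves the first assertion.

It follows that the reduced singular homology group $\widetilde H_{N-1}(\Omega,\Z)$ is nonzero. Regard $\Co^N\cup\{\infty\}$ as the $2N$-sphere and let $K$ be the complement of $\Omega$ in it. By Alexander duality \cite[Sec.\,6.2]{Sp},
\[
\check H^{N}(K,\Z)\cong\widetilde H_{N-1}(\Omega,\Z)\ne0 .
\]
Thus $\dim K\ge N$ by (D5). Since $K$ is the union of $\{\infty\}$ and the compact sets $K\cap B_j$, one of the latter has dimension at least $N$ by (D1). This set is disjoint from all the hypersurfaces.
\end{proof}

\begin{proof}[{\bf 3.2.} Proof of Theorem \ref{te1}]
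For each nonconstant polynomial $p$ on $\Co^N$ with coefficients in $\Ra+i\Ra$, use Sard's theorem to choose a sequence of regular values $c_n\to0$ of $p$. Let $\mathcal P$ be the countable set of all the polynomials $p-c_n$ so obtained. Their zero sets are smooth hypersurfaces, and every polynomial is a locally uniform limit of elements of $\mathcal P$.

By Theorem \ref{te2} there is a compact set $Y\subset\Co^N$ with $\dim Y\ge N$ on which no element of $\mathcal P$ vanishes. The quotients $p/q$, where $p\in\mathcal P$ and $q$ is a polynomial without zeros on $Y$, are dense in $R(Y)$. Each of them has the inverse $q/p\in R(Y)$. Hence $\tsr(R(Y))=1$.

Let $X$ be the rationally convex hull of $Y$. Then $R(X)=R(Y)$ has maximal ideal space $X$, and $\dim X\ge\dim Y\ge N$. The coordinates separate the points of $X$, so $\dim X\le N$ by Lemma \ref{lm2}.

Finally, Lemma \ref{lm1} applied to these algebras for $N=1,2,\dots$ gives the infinite-dimensional example.
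\end{proof}

\section{Proof of Theorem \ref{te3}}

Part (1) is Lemma \ref{lm2}. To prove part (2), put $k:=t-1$ and $n:=N-k$. Let $X_0\subset\Co^n$ be the set given by Theorem \ref{te1}, or a single point if $n=0$. The set
\[
X:=X_0\times\bar\Di^k\subset\Co^N
\]
is rationally convex, and $\dim X=n+2k=N+t-1$ by (D4). By part (1) we have $\tsr(R(X))\ge t$. It remains to show that $U_{k+1}(R(X))$ is dense.

Write $(z,w)$ for the points of $X$. By Taylor expansion in $w$, the polynomials in $w$ with coefficients in $R(X_0)$ are dense in $R(X)$. So it suffices to approximate tuples of the form
\[
F_a(w)=\sum_{|\alpha|\le D}a_\alpha w^\alpha,\qquad a_\alpha\in R(X_0)^{k+1}.
\]
We view the family of coefficients $a=(a_\alpha)$ as an element of $R(X_0)^M$, where $M$ depends on $k$ and $D$.

Consider first scalar coefficients $c\in\Co^M$. The equation $F_c(w)=0$ expresses the $k+1$ entries of the constant term of $F_c$ as polynomials in $w\in\Co^k$ and in the remaining $M-k-1$ entries of $c$. Hence the set of $c$ for which $F_c$ has a zero in $\Co^k$ is the image of a polynomial map $\Co^{M-1}\to\Co^M$. The $M$ components of this map are algebraically dependent, so its image lies in the zero set of a nonzero polynomial $Q$.

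By Lemma \ref{lm3}, after an arbitrarily small change of $a$ we may assume that $Q(a)$ is invertible in $R(X_0)$. Then $Q(a(z))\ne0$ for all $z\in X_0$, so $F_a$ has no zeros on $X=\M(R(X))$. Thus $F_a\in U_{k+1}(R(X))$, which completes the proof. \qed

\section{Proof of Theorem \ref{te4}}

\noindent {\bf 5.1.} Fix $m\in\N$. We construct an algebra with a one-dimensional maximal ideal space and topological stable rank $m+1$.

Put $\lambda:=5^{-m-1}$. Let $v_1,\dots,v_q$ be a maximal family of points of the closed unit ball of $\Co^m$ with mutual distances greater than $\lambda/2$. By maximality,
\begin{equation}\label{eq5.1}
\text{for every $y\in\Co^m$ with $|y|\le1$ there is $j$ such that }\ |y+v_j|\le\lambda/2 .
\end{equation}
A comparison of volumes gives $q\le(1+4/\lambda)^{2m}\le(5/\lambda)^{2m}$, whence
\begin{equation}\label{eq5.2}
q\lambda^{2m+2}\le 5^{-2}.
\end{equation}

Let $T$ be the set of all finite and infinite words in the alphabet $J:=\{1,\dots,q\}$, including the empty word $\varnothing$. The distance between distinct words is $\lambda^n$, where $n$ is the length of their longest common prefix. Then $T$ is a zero-dimensional compact metric space in which the finite words are isolated. For a finite word $w$ of length $|w|$, we set $r(w):=\lambda^{|w|+1}$ and write $wj$ for $w$ followed by the letter $j$. For an infinite word we set $r(w):=0$ and $wj:=w$. The maps $w\mapsto r(w)$ and $w\mapsto wj$ are continuous.

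With $S$ as in Section 2.4, let $\mathcal B$ be the algebra of continuous maps $T\times J\to R(S)$, $(w,j)\mapsto f_{w,j}$. It is a separable uniform algebra on $Y:=T\times J\times S$. Any tuple in $\mathcal B$ without common zeros on $Y$ is unimodular in $\mathcal B$. Indeed, it is unimodular in $R(S)$ for each $(w,j)$, the B\'ezout equation can then be solved continuously near $(w,j)$, and such solutions can be patched along a finite clopen partition of $T\times J$.

Let $A\subset\mathcal B$ be the closed unital subalgebra of all $f$ for which there is a function $\phi_f:T\to\Co$ with
\begin{equation}\label{eq5.3}
f_{w,j}(0)=\phi_f(w)\quad\text{and}\quad f_{w,j}(r(w))=\phi_f(wj)\quad\text{for all}\quad (w,j)\in T\times J .
\end{equation}
The function $\phi_f$ is continuous; we call it the {\em trace} of $f$. By \eqref{eq2.1},
\begin{equation}\label{eq5.4}
\phi_f(wj)-\phi_f(w)=r(w)\,\delta_{r(w)}f_{w,j},\qquad|\delta_{r(w)}f_{w,j}|\le3\|f\| .
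\end{equation}
The same notation and estimate apply to tuples, with the norm $\|f\|:=\max_Y|f|$.

Finally, let
\[
Z:=\bigl\{(w,j,\zeta)\in Y:\ \zeta=0\ \text{or}\ \zeta=r(w)\bigr\},\qquad I:=\{f\in\mathcal B:\ f|_Z=0\}.
\]
Then $I$ is an ideal of $\mathcal B$, and it consists of the elements of $A$ with zero trace.

\medskip

\noindent {\bf 5.2.} We first describe the maximal ideal space.

\begin{Lm}\label{lm6}
A tuple in $A$ is unimodular if and only if it has no common zeros on $Y$. Moreover, $\dim\M(A)=1$.
\end{Lm}
\begin{proof}
For $f\in A$ define
\[
f^*_{w,j}:=\overline{\phi_f(w)}+\overline{\delta_{r(w)}f_{w,j}}\;\zeta .
\]
By Lemma \ref{lm5} and \eqref{eq5.4}, $f^*$ belongs to $A$ and has trace $\overline{\phi_f}$. Similarly, if $g\in A$ has a zero-free trace, then
\[
h_{w,j}:=\frac1{\phi_g(w)}-\frac{\delta_{r(w)}g_{w,j}}{\phi_g(w)\phi_g(wj)}\,\zeta
\]
defines an element $h\in A$ with trace $1/\phi_g$.

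Now let $f_1,\dots,f_n\in A$ have no common zeros on $Y$. Then $g:=\sum_if_if_i^*$ has a positive trace, so $e:=1-hg\in I$ for $h$ as above. Choose $b_i\in\mathcal B$ with $\sum_if_ib_i=1$. Then
\[
1=\sum_if_i\,(hf_i^*+eb_i),
\]
and $eb_i\in I\subset A$. This proves the nontrivial part of the first assertion. It follows by compactness that the evaluation map $\kappa:Y\to\M(A)$ is surjective.

The ideal $I$ contains $\zeta(\zeta-r(w))\mathcal B$, so $\kappa$ is injective on $Y\setminus Z$. This open set is a countable union of compact sets, which have dimension $\le1$ by (D4), and it contains circles.

By \eqref{eq5.3}, $\kappa(Z)$ is the image of $T$ under the continuous map $w\mapsto\kappa(w,1,0)$. We claim that this map is injective. Given two distinct words, choose a finite word $v$ which is a prefix of exactly one of them, and let $\phi$ be the indicator function of the clopen set of words with prefix $v$. Put $f_{w,j}:=\phi(w)+\zeta/r(w)$ for the unique pair $(w,j)$ with $wj=v$, and $f_{w,j}:=\phi(w)$ for all other pairs. Then $f\in A$ and $\phi_f=\phi$, which proves the claim.

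Thus $\dim\kappa(Z)=0$, and $\dim\M(A)=1$ by (D1).
\end{proof}

\noindent {\bf 5.3.} Next we compute the topological stable rank.

\begin{Lm}\label{lm7}
$U_m(A)$ is not dense in $A^m$.
\end{Lm}
\begin{proof}
For $w=w_1w_2\dots\in T$ put $\Phi(w):=\sum_n\lambda^nv_{w_n}$, where the sum runs over the letters of $w$. Then $\Phi$ is continuous, $\Phi(\varnothing)=0$, and $\Phi(wj)=\Phi(w)+r(w)v_j$. Hence
\[
F_{w,j}:=\Phi(w)+v_j\,\zeta
\]
defines an element $F\in A^m$ with trace $\Phi$.

Let $G\in A^m$ satisfy $\|G-F\|\le\lambda/6$, and let $\Gamma$ be its trace. Applying \eqref{eq5.4} to $G-F$, we get
\begin{equation}\label{eq5.5}
|\Gamma(wj)-\Gamma(w)-r(w)v_j|\le\tfrac12\lambda\, r(w).
\end{equation}
We have $|\Gamma(\varnothing)|\le\lambda/6\le r(\varnothing)$. Suppose that $|\Gamma(w)|\le r(w)$ for a finite word $w$. Choose $j$ according to \eqref{eq5.1} with $y=\Gamma(w)/r(w)$. Then \eqref{eq5.5} yields
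\[
|\Gamma(wj)|\le\lambda\,r(w)=r(wj).
\]
By induction we obtain an infinite word $w^\infty$ all of whose finite prefixes $w$ satisfy $|\Gamma(w)|\le r(w)$. By continuity, $\Gamma(w^\infty)=0$. So $G$ has a zero on $Y$ and is not unimodular.
\end{proof}

\begin{Lm}\label{lm8}
$U_{m+1}(A)$ is dense in $A^{m+1}$.
\end{Lm}
\begin{proof}
Let $G\in A^{m+1}$ have trace $\Gamma$, and let $\varepsilon>0$. We remove the zeros of $G$ first on $Z$ and then on the rest of $Y$.

By \eqref{eq5.4}, $|\Gamma(w')-\Gamma(w)|\le6\|G\|\,r(w)$ whenever $w$ is a finite prefix of $w'$. Hence, for each $n$, the set $\Gamma(T)\subset\Co^{m+1}$ is covered by a finite set and $q^n$ balls of radius $6\|G\|\lambda^{n+1}$. By \eqref{eq5.2} it has Lebesgue measure zero. Adding an arbitrarily small constant to $G$, we may therefore assume that $\Gamma$ has no zeros.

Fix $p=(w,j)\in T\times J$ and put $r:=r(w)$. We claim that there is $H\in R(S)^{m+1}$ such that
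\begin{equation}\label{eq5.6}
\|H\|<\varepsilon,\qquad \Pi_rH=H,\qquad G_p+H\ \text{ has no zeros on }S .
\end{equation}
Take a rational map $\widetilde G$ with poles off $S$ and $\|\widetilde G-G_p\|<\varepsilon/10$. By \eqref{eq2.2}, the map
\[
G':=G_p+\Pi_r(\widetilde G-G_p)=\Pi_r\widetilde G+G_p(0)+(\delta_rG_p)\,\zeta
\]
is rational. Its values at $0$ and $r$ are $\Gamma(w)$ and $\Gamma(wj)$, which are nonzero. Consequently, if $c\in\Co^{m+1}$ and $G'+c\,\zeta(\zeta-r)$ has a zero on $S$, then $c$ belongs to the image of $S\setminus\{0,r\}$ under the rational map $-G'/(\zeta(\zeta-r))$. This image has measure zero, since $m+1\ge2$. Choose $c$ outside it with $|c|<\varepsilon/4$. Then
\[
H:=\Pi_r(\widetilde G-G_p)+c\,\zeta(\zeta-r)
\]
satisfies \eqref{eq5.6}.

By continuity, $G_{w',j'}+\Pi_{r(w')}H$ has no zeros on $S$ for all $(w',j')$ in a neighbourhood of $p$. Since $T\times J$ is compact and zero-dimensional, we obtain a partition of it into clopen sets $O_1,\dots,O_l$, and maps $H_1,\dots,H_l$ of norm less than $\varepsilon$, such that $G_{w,j}+\Pi_{r(w)}H_i$ has no zeros on $S$ for $(w,j)\in O_i$. Define
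\[
E_{w,j}:=\Pi_{r(w)}H_i\quad\text{for}\quad(w,j)\in O_i .
\]
Then $E\in I^{m+1}\subset A^{m+1}$ and $\|E\|\le5\varepsilon$. The tuple $G+E$ has no zeros on $Y$, so it is unimodular by Lemma \ref{lm6}.
\end{proof}

\begin{proof}[{\bf 5.4.} Proof of Theorem \ref{te4}]
For $t=1$ take $C[0,1]$. For $2\le t<\infty$ take the algebra of Section 5.1 with $m=t-1$. By Lemmas \ref{lm6}--\ref{lm8} it has a one-dimensional maximal ideal space and topological stable rank $t$. For $t=\infty$ apply Lemma \ref{lm1} to these algebras.

In each case $\sr(A)=1$ by Theorem A. By (D5), every zero-free continuous function on a closed subset of $\M(A)$ has a zero-free continuous extension to $\M(A)$. Hence $\dsr(A)=1$ by Theorem B.
\end{proof}

\section{Proofs of Theorem \ref{te5} and Corollary \ref{cor6}}

\begin{proof}[Proof of Theorem \ref{te5}]
The two inequalities are necessary by Theorem A. If $d=0$, then the Shilov idempotent theorem \cite[Ch.\,III]{G} implies that $A=C(\M(A))$, so $t=1$.

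Conversely, let $(s,t,d)$ satisfy the conditions. If $d=0$, then $s=t=1$ and we take $A=\Co$. Let $d\ge1$. Consider the following three uniform algebras.
\begin{itemize}
\item $A_1:=C([0,1]^{2s-2})$, where the cube is a point if $s=1$ and the Hilbert cube if $s=\infty$. By Theorem A its triple is $(s,s,2s-2)$.
\item $A_2$ is given by Theorem \ref{te4} and has triple $(1,t,1)$.
\item $A_3$ is given by Theorem \ref{te1} and, by Theorem A, has triple $(1,1,d)$.
\end{itemize}
The triple of $A_1\oplus A_2\oplus A_3$ is the coordinatewise maximum of these three. Since $s\le t$ and $2s-2\le d$, it equals $(s,t,d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor6}]
Let $A$ be the infinite-dimensional example of Theorem \ref{te1}, regarded as a subalgebra of $C(X)$, $X:=\M(A)$. Let $B:=\{\bar f:f\in A\}$. Complex conjugation is an isometric ring isomorphism of $A$ onto $B$, so $\tsr(B)=1$. Restriction to the diagonal of $X\times X$ is a morphism $A\otimes_\varepsilon B\to C(X)$, and its image is dense by the Stone--Weierstrass theorem. Therefore, by Theorem A,
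\[
\tsr(A\otimes_\varepsilon B)\ge\tsr(C(X))=\infty . \qedhere
\]
\end{proof}

\end{document}
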